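\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\as}{\alpha_s}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Forward hadron production in $pA$ collisions at next-to-leading order: a positive TMD resummation at finite $N_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transverse momentum dependent (TMD) resummation of the hybrid formula for forward hadron production was expected to cure the negativity of the next-to-leading order (NLO) cross section. We construct a TMD resummed cross section for which positivity can be proved. It covers all partonic channels at finite $N_c$, contains no hard factorization scale, and is non-negative at every transverse momentum and rapidity. We prove that it agrees with the NLO result up to ${\cal O}(\as^2)$ and power corrections, uniformly in the collinear logarithms. For targets without a hard tail we also prove an explicit lower bound of order $Q_s^2/p^4$ for $p\gg Q_s$.
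\end{abstract}

\section{Introduction}

Forward hadron spectra in $pA$ collisions are among the main probes of the Color Glass Condensate. They are computed in the hybrid approach, which combines parton densities (PDFs) and fragmentation functions (FFs) with eikonal scattering on a target of saturation scale $Q_s$.

The leading order formula is due to~\cite{DHJ}, and its NLO corrections to~\cite{AK,CXY}. The NLO spectrum turns negative at large transverse momentum $p$~\cite{SXZ}. Ioffe time and kinematic constraints~\cite{AABKL,WXYZ} postpone this behavior. The oversubtraction of the rapidity divergence was identified and removed in~\cite{DLZ,IMT}, where the virtual terms and the collinear subtractions remain additive. Threshold and Sudakov resummations~\cite{thr,SWWX} give spectra that are found numerically to be positive in the ranges studied. So does the recent matching of the quark initiated channel, with large $N_c$ correlators, to a parton shower~\cite{Dai}. We know of no proof of positivity for a complete NLO accurate cross section.

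Altinoluk, Armesto, Kovner and Lublinsky~\cite{AAKL1,AAKL2} showed that the transverse logarithms can be absorbed into TMD PDFs and FFs. Their formula holds at large $N_c$ for a translationally invariant target, with the factorization scale chosen to be the larger of $Q_s$ and the parton transverse momentum. Terms that are formally ${\cal O}(\as^2)$ are dropped, and positivity is left as an expectation. It does not follow from the form of their result. For a TMD $w(\kappa^2)/\kappa^2$, the first term of Eq.~(5) of~\cite{AAKL1} is the covariance of the vectors $w\,\kappa/\kappa^2$ and $\kappa/\kappa^2$ with respect to the dipole distribution, which has no definite sign unless $w$ is constant. The virtual remainder is then added to it.

Here we give a formula, Eq.~(\ref{main}), in which the TMDs enter the \emph{amplitudes} through their square roots and the whole virtual correction acts as the Sudakov exponent. We prove that it is positive, that it is NLO accurate with a bound valid to all orders in the collinear logarithms, and that it has the correct tail for $p\gg Q_s$. Finite $N_c$ is handled by an inequality for the three-point function of Wilson lines, Eq.~(\ref{norm}).

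Several ingredients are borrowed. The Ioffe time regulator is that of~\cite{AABKL}. The TMDs are those of~\cite{AAKL1,AAKL2}, and are close to those of~\cite{KMR}. Exponentiating virtual terms and attaching a Sudakov factor to the hardest emission are ideas from shower matching~\cite{KS,POWHEG}; a positive definite matching in collinear factorization is given in~\cite{ESME}. Square roots of the running coupling were placed in emission amplitudes in~\cite{LM}.

\section{Transverse momentum distributions of target and projectile}

Indices $a,b,c$ run over gluons, quarks and antiquarks, with color dimension $d_a$ and Casimir $C_a$. In a splitting $a\to bc$, parton $b$ takes the momentum fraction $z$. The unregularized splitting functions are
\begin{gather*}
P_{qq}(z)=P_{gq}(1-z)=C_F\frac{1+z^2}{1-z},\qquad P_{qg}(z)=\frac{z^2+(1-z)^2}{2},\\
P_{gg}(z)=2N_c\Big[\frac{z}{1-z}+\frac{1-z}{z}+z(1-z)\Big].
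\end{gather*}
All vectors are transverse, and $\int_q=\int d^2q$.

\subsection{Momentum transfer from the target}

The target is any translationally invariant ensemble of $SU(N_c)$ Wilson lines $V(u)$. Its dipoles are
\begin{equation}
S_a(r)=\frac1{d_a}\big\langle\tr\,V_a^\dagger(0)V_a(r)\big\rangle=\int_q s_a(q)\,e^{iq\cdot r}.
\end{equation}
Let $T$ be the color tensor of the vertex $a\to bc$, viewed as a map from the color space of $a$ to that of the pair and normalized to $T^\dagger T=1$. It obeys $(V_b\otimes V_c)T=TV_a$ when the three lines are at the same point. With the unobserved parton $c$ at the origin, splittings before and after the scattering involve
\[
W_\inn(v)=\big[V_b(v)\otimes V_c(0)\big]T,\qquad W_\out(u)=T\,V_a(u).
\]
We regard these as vectors with the scalar product $(W,W')=\langle\tr\,W^\dagger W'\rangle/d_a$, and define
\begin{equation}\label{G}
G_{ba}(u,v)=\big(W_\out(u),W_\inn(v)\big)=\int_{q,l}\Omega_{ba}(q,l)\,e^{i(l\cdot v-q\cdot u)},\qquad \omega_{ba}=\mathrm{Re}\,\Omega_{ba}.
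\end{equation}
Here $q$ is the momentum transferred to the parent and $l$ that transferred to the observed daughter. Any ensemble has $s_a\ge0$. Throughout we assume that $s_a>0$, that $\Omega_{ba}$ is integrable, and that $s_a$ and $\omega_{ba}$ are continuously differentiable.

By Schur's lemma, the partial traces of $TT^\dagger$ over $c$ and over $b$ are $d_a/d_b$ and $d_a/d_c$ times the identity. Hence
\begin{equation}\label{gram}
\big(W_\inn(v'),W_\inn(v)\big)=S_b(v-v'),\qquad \big(W_\out(u'),W_\out(u)\big)=S_a(u-u'),
\end{equation}
and $G_{ba}(u,u)=S_c(-u)$. Since $W_\inn(0)=W_\out(0)$, we also have $G_{ba}(u,0)=S_a(-u)$ and $G_{ba}(0,v)=S_b(v)$. In momentum space,
\begin{equation}\label{marg}
\int_l\omega_{ba}(q,l)=s_a(q),\qquad\int_q\omega_{ba}(q,l)=s_b(l),\qquad\int_l\omega_{ba}(l+m,l)=s_c(m).
\end{equation}

At finite $N_c$ the function $\omega_{ba}$ need not be positive, but a weaker property holds. For any bounded real functions $\Phi_1(l)$ and $\Phi_2(q)$,
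\begin{equation}\label{norm}
\|\Phi_1-\Phi_2\|_{ba}^2\equiv\int_{q,l}\omega_{ba}(q,l)\,\big[\Phi_1(l)-\Phi_2(q)\big]^2\ \ge\ 0 .
\end{equation}
To prove it, first take Schwartz functions $\Phi_j(m)=\int_v\check\Phi_j(v)e^{im\cdot v}$. Set $Y_1=\int_v\check\Phi_1(v)W_\inn(v)$ and $Y_2=\int_u\check\Phi_2(u)W_\out(u)$. Equations~(\ref{G}) and~(\ref{gram}) give
\[
(Y_1,Y_1)=\int_l s_b\Phi_1^2,\qquad (Y_2,Y_2)=\int_q s_a\Phi_2^2,\qquad \mathrm{Re}\,(Y_2,Y_1)=\int_{q,l}\omega_{ba}\Phi_1\Phi_2 .
\]
By~(\ref{marg}), the integral in~(\ref{norm}) equals $(Y_1-Y_2,Y_1-Y_2)\ge0$. The case of bounded functions follows by dominated convergence. The same representation shows that $\|\cdot\|_{ba}$ is a seminorm on pairs $(\Phi_1,\Phi_2)$, with
\begin{equation}\label{tri}
\|\Phi_1-\Phi_2\|_{ba}\le\|\Phi_1\|_{L^2(s_b)}+\|\Phi_2\|_{L^2(s_a)} .
\end{equation}
For vector valued functions we sum over components.

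Two cases are explicit. At large $N_c$, with factorized averages and an even fundamental dipole $s$,
\begin{equation}\label{largeN}
\begin{aligned}
\omega_{qq}&=s(q)s(l), &\omega_{gq}&=s(q)s(l-q),\\
\omega_{qg}&=s(l)s(q-l), &\qquad\omega_{gg}&=\int_m s(m)s(q-m)s(l-m).
\end{aligned}
\end{equation}
All the properties above then hold for any $s>0$ with bounded continuous gradient, whether or not it has a power tail. At finite $N_c$ in the Gaussian approximation (see, e.g.,~\cite{MW}), $S_a(r)=e^{-C_ag(r)}$ and
\begin{equation}\label{gauss}
-2\ln G_{ba}=(C_a+C_b-C_c)\,g(u-v)+(C_a+C_c-C_b)\,g(u)+(C_b+C_c-C_a)\,g(v).
\end{equation}

\subsection{The Sudakov exponent and the TMDs}

For a parent with momentum fraction $y$, the splitting wave function at relative momentum $\kappa$ and infrared resolution $\lambda$ is
\begin{equation}\label{psi}
\psi_\lambda(\kappa;z,y)=\sqrt{\as(|\kappa|)}\;\frac{\kappa}{\kappa^2}\;\chi\Big(\frac{\kappa^2}{z(1-z)ys_0}\Big)\,\theta(|\kappa|-\lambda).
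\end{equation}
Here $s_0$ is the Ioffe time parameter. The profile $\chi(t)$ is non-increasing, equals $1$ for $t\le1/2$, and vanishes for $t>1$. The choice of~\cite{AABKL,AAKL2} is $\chi=\theta(1-t)$. The coupling may be fixed or running. Above the nonperturbative scale $\mu_0$ we only require
\begin{equation}\label{coupling}
\as\le1,\qquad 0\le-\frac{d\as}{d\ln\lambda^2}\le\beta\,\as^2 .
\end{equation}

We define the Sudakov exponent of a parton that receives momentum $q$ from the target as
\begin{equation}\label{Gamma}
\Gamma_a(q,y;\lambda)=\sum_b\int_0^1dz\,\frac{P_{ba}(z)}{4\pi^2}\int_l\frac{\omega_{ba}(q,l)}{s_a(q)}\int_m\big[\psi_\lambda(m)-\psi_\lambda(m+l-zq)\big]^2 .
\end{equation}
Expanding the square gives $\Gamma_a=2U_a-X_a/s_a$, where
\begin{align}
U_a(y;\lambda)&=\int_{\lambda^2}^\infty\frac{d\kappa^2}{\kappa^2}\,\frac{\as(|\kappa|)}{2\pi}\,\gamma_a,\qquad
\gamma_a=\frac12\sum_b\int_0^1dz\,P_{ba}\chi^2=\sum_b\int_0^1dz\,zP_{ba}\chi^2,\label{U}\\
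X_a(q,y;\lambda)&=\sum_b\int_0^1dz\,\frac{P_{ba}}{2\pi^2}\int_{m,m'}\omega_{ba}(q,zq+m'-m)\;\psi_\lambda(m)\cdot\psi_\lambda(m').\label{X}
\end{align}
The two forms of $\gamma_a$ agree because $P_{ba}(z)=P_{ca}(1-z)$.

We write $F_a(x,\lambda)=xf_a(x,\lambda)$ for the PDFs and $D_a(\zeta,\lambda)$ for the FFs, both set to zero for arguments $\ge1$. They obey the one-loop DGLAP equations $\partial F/\partial\ln\lambda^2=(\as/2\pi)KF$, and likewise for $D$, with
\begin{equation}\label{dglap}
\begin{aligned}
(KF)_a&=\sum_b\int_0^1dz\,\big[P_{ab}F_b(x/z)-zP_{ba}F_a(x)\big],\\
(KD)_a&=\sum_b\int_0^1dz\,P_{ba}\big[z^{-1}D_b(\zeta/z)-zD_a(\zeta)\big].
\end{aligned}
\end{equation}
Let $x_F$ be the momentum fraction of the observed hadron. We take $F$ and $D$ to be non-negative and Lipschitz on $[x_F,\infty)$, uniformly in $\lambda\ge\mu_0$.\footnote{It is enough that this holds at $\mu_0$. One-loop evolution is a Mellin convolution with positive measures (see, e.g.,~\cite{Artru}), whose mass on $[x_F,1]$ is at most $1/x_F$ by the momentum sum rule.} The TMD PDF is
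\begin{equation}\label{tmd}
x{\cal T}_b(x,\kappa^2;\mu^2)=e^{U_b(x;\mu)-U_b(x;|\kappa|)}\sum_a\int_x^1dz\,\frac{P_{ba}}{2\pi^2}\,F_a(x/z,|\kappa|)\,\psi^2_{\mu_0}(\kappa;z,x/z).
\end{equation}
For $\kappa^2<\mu^2$ this is the solution of Eqs.~(1) and~(2) of~\cite{AAKL1}, extended to all species and with the Ioffe time cut kept in full.

\section{The $a\to b\to H$ channels}

We write $\sigma$ for $d\sigma/d^2p\,d\eta$ and $S_\perp$ for the transverse area, and set $k=p/\zeta$ and $x=x_F/\zeta$.

\subsection{The starting point}

We first express the one-loop light-cone calculation~\cite{CXY,AABKL} in terms of $\omega_{ba}$. Let $\check\psi(v)=\int_\kappa e^{i\kappa\cdot v}\psi_{\mu_0}(\kappa)/2\pi$. After the helicity sum, real emission has the weight $dz\,P_{ba}/2\pi^2$ times the squared norm of the amplitude
\[
\frac1{2\pi}\int_v e^{-ik\cdot v}\,\check\psi(v)\,\big[W_\inn(v)-W_\out(zv)\big].
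\]
This amplitude is $Y_1-Y_2$ with $\Phi_1(l)=\psi_{\mu_0}(k-l)$ and $\Phi_2(q)=\psi_{\mu_0}(k-zq)$.

The virtual correction to the Wilson line $V_a(w)$ is
\[
\frac12\sum_b\int_0^1 dz\,\frac{P_{ba}}{2\pi^2}\int_r|\check\psi(r)|^2\Big\{T^\dagger\big[V_b(w+(1-z)r)\otimes V_c(w-zr)\big]T-V_a(w)\Big\},
\]
where the factor $1/2$ avoids counting each splitting twice. The interference of the curly bracket with $V_a(w')$ is $G_{ba}(zr-w+w',r)-S_a(w-w')$. Its Fourier transform in $w-w'$ is $\int_l\Omega_{ba}(k,l)\,[e^{i(l-zk)\cdot r}-1]$. Adding the complex conjugate and using Parseval's identity in $r$ gives exactly $-s_a(k)\Gamma_a(k,x;\mu_0)$.

The unsubtracted one-loop cross section, with $F$ and $D$ at the scale $\mu_0$, is therefore
\begin{multline}\label{oneloop}
\sigma_1=S_\perp\sum_b\int_{x_F}^1\frac{d\zeta}{\zeta^2}\,D_b(\zeta)\Big\{F_b(x)\,s_b(k)\big[1-\Gamma_b(k,x;\mu_0)\big]\\
+\sum_a\int_x^1dz\,\frac{P_{ba}}{2\pi^2}\,F_a(x/z)\,\big\|\psi_{\mu_0}(k-l)-\psi_{\mu_0}(k-zq)\big\|^2_{ba}\Big\}.
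\end{multline}
This is the known result in a compact notation; compare the momentum space expressions in~\cite{SXYZ,DLZ}.

The collinearly factorized cross section $\sigma_{\rm NLO}(\mu)$ is obtained from~(\ref{oneloop}) in the usual way. One fixes the coupling to $\as(\mu)$ and substitutes $F(\mu_0)=F(\mu)-(\as/2\pi)\ln(\mu^2/\mu_0^2)\,KF(\mu)$, and likewise for $D$. One then keeps terms up to first order in $\as$ and lets $\mu_0\to0$.

\subsection{The resummed cross section}

Our formula is
\begin{equation}\label{main}
\boxed{\begin{aligned}
\sigma=S_\perp\sum_b\int_{x_F}^1\frac{d\zeta}{\zeta^2}\Big\{&F_b(x,\mu_0)\,D_b(\zeta,\mu_0)\,s_b(k)\,e^{-\Gamma_b(k,x;\mu_0)}\\
&+\sum_a\int_x^1dz\,\frac{P_{ba}(z)}{2\pi^2}\int_{q,l}\omega_{ba}(q,l)\,\big[\Psi_\inn(l)-\Psi_\out(q)\big]^2\Big\}
\end{aligned}}
\end{equation}
with the amplitudes
\begin{equation}\label{amps}
\begin{aligned}
\Psi_\inn(l)&=\phi(k-l)\,\exp\big[-\tfrac12\Gamma_b(l,x;|k-l|)\big],\\
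\Psi_\out(q)&=\phi(k-zq)\,\exp\big[-\tfrac12\Gamma_a(q,x/z;|k-zq|)\big],\\
\phi(\kappa)&=\psi_{\mu_0}(\kappa;z,x/z)\sqrt{{\cal L}(|\kappa|)},\qquad {\cal L}(\lambda)=F_a(x/z,\lambda)\,D_b(\zeta,\lambda).
\end{aligned}
\end{equation}
The first term of~(\ref{main}) describes scattering with no resolved emission. The second describes the hardest emission, with all softer ones summed into ${\cal L}$. No target correlator is needed beyond those of the one-loop result. The channel considered in~\cite{AAKL1} corresponds to $a=b=q$ and $\omega_{qq}=s(q)s(l)$.

The TMD structure is seen in the diagonal terms. By~(\ref{marg}), the contribution of $\Psi_\inn^2$ to the curly bracket is, for any $\mu$,
\begin{equation}\label{tmdform}
\int_\kappa x{\cal T}_b(x,\kappa^2;\mu^2)\ \Big[D_b(\zeta,|\kappa|)\,e^{U_b(x;\mu)-U_b(x;|\kappa|)}\Big]\ \Big[s_b(l)\,e^{X_b(l,x;|\kappa|)/s_b(l)-2U_b(x;\mu)}\Big]_{l=k-\kappa}.
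\end{equation}
The three factors are the TMD PDF, the fragmentation function with emissions harder than $\kappa$ vetoed, and a positive scattering factor. In $\Psi_\out^2$ the roles of PDF and FF are exchanged.

The scale $\mu$ cancels identically in~(\ref{tmdform}), because the hard scale is generated by~(\ref{Gamma}) itself. At fixed coupling, for small $\lambda$ and away from the Ioffe time cut, the $m$ integral there is $2\pi\as\ln[(l-zq)^2/\lambda^2]$. With $|l|\sim Q_s$ and $q\simeq k$, this accounts for the choice $\mu^2=\max\{Q_s^2,k^2\}$ made in~\cite{AAKL1}.

Equation~(\ref{main}) has the following three properties.

\paragraph{(I) Positivity.} \emph{For all $p$, $x_F$, $s_0$, $\mu_0$ and $N_c$, and without assuming that the coupling is small, $\sigma\ge0$. This holds for each channel, and for each $\zeta$ and $z$, separately.}

Indeed, the first term of~(\ref{main}) is a product of non-negative factors, whatever the sign of $\Gamma_b$. In the second, at fixed $\zeta$ and $z$, the amplitude $\Psi_\inn$ depends only on $l$ and $\Psi_\out$ only on $q$. Both are real and bounded, so~(\ref{norm}) applies.

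\paragraph{(II) NLO accuracy.} \emph{For $\mu\ge\mu_0$ and $\alpha=\as(\mu)$,}
\begin{equation}\label{acc}
\big|\sigma-\sigma_{\rm NLO}(\mu)\big|\le A\Big[\alpha^2+\alpha\,\frac{\mu_0}{\mu}\Big(1+\ln\frac{\mu^2}{\mu_0^2}\Big)\Big].
\end{equation}
\emph{The constant $A$ depends on $p$, $x_F$, $\mu$, $s_0$, $\beta$, the parton content, the target, and the Lipschitz bounds of $F$ and $D$. It does not depend on $\alpha$ or on $\mu_0$.}

It is immediate that~(\ref{main}) reduces to~(\ref{oneloop}) when expanded at fixed $\mu_0$. The bound~(\ref{acc}) is stronger, since $\alpha\ln(\mu^2/\mu_0^2)$ is not required to be small. It shows that the single and double logarithms of $\mu_0$ cancel, or are absorbed into DGLAP evolution, to all orders.

\paragraph{(III) Large transverse momentum.} We reach $p\gg Q_s$ by replacing $V(u)$ with $V(\epsilon u)$, which multiplies $Q_s$ by $\epsilon$, and call the result $\sigma^\epsilon$. Let $|p|>2\mu_0$. Take an isotropic target such that, for some constant $M$,
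\begin{equation}\label{hyp}
\int_l|\omega_{ba}(q,l)|\le M s_a(q),\qquad\int_{q,l}|\omega_{ba}|\,(q^2+l^2)<\infty .
\end{equation}
The second moments are $\int_qq^2s_a=\langle\tr\,\partial_iV_a^\dagger\partial_iV_a\rangle/d_a=C_aQ^2$, with a common scale $Q\propto Q_s$, because $V^\dagger\partial_iV$ lies in the Lie algebra. With $t=k^2/[(1-z)xs_0]$, define
\begin{gather}
J[f]=S_\perp Q^2\sum_{a,b}\int_{x_F}^1\frac{d\zeta}{\zeta^2}\int_x^1dz\,\frac{\as(|k|)P_{ba}(z)}{4\pi^2}\,\frac{C_{ba}(z)\,{\cal L}(|k|)}{k^4}\,f(t)^2,\label{J}\\
C_{ba}(z)=(1-z)C_b+zC_c-z(1-z)C_a>0 .\nonumber
\end{gather}
\emph{Then}
\begin{equation}\label{lower}
\liminf_{\epsilon\to0}\ \epsilon^{-2}\sigma^\epsilon\ \ge\ J[\chi].
\end{equation}
\emph{Suppose also that $\chi$ is continuously differentiable, that $q^4s_a(q)\to0$ at large $q$, and that $\partial\sqrt{\cal L}/\partial\ln\lambda={\cal O}(\as)$ uniformly for $\lambda\ge|p|/2$. Then, with $A'$ independent of $\as$ and $\mu_0$,}
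\begin{equation}\label{tail}
\limsup_{\epsilon\to0}\ \big|\epsilon^{-2}\sigma^\epsilon-J[\chi]-J[\chi-2t\chi']\big|\le A'\as^2(|p|).
\end{equation}

Since $C_{qq}=C_F(1-z)^2+N_cz$, the integrand of $J[\chi]+J[\chi-2t\chi']$ in the quark channel is, away from the Ioffe time cut, the collinear factorization result in Eq.~(5) of~\cite{SXYZ}. Thus the resummation cannot reduce the tail below one half of that integrand, weighted with $\chi^2$.

The conditions on the target hold for $g=Q^2r^2/4$ in~(\ref{gauss}), where $\omega_{ba}$ is a positive Gaussian because $N_c<4C_F$. This is the Golec-Biernat--W\"usthoff model, for which the rapidity subtracted fixed order spectrum is negative at large $p$~\cite{DLZ}.

\subsection{Proof of NLO accuracy}

In this subsection $\lesssim$ denotes an inequality up to a constant of the same kind as $A$. We set $L(\lambda)=1+|\ln(\lambda^2/\mu^2)|$, and $L^n$ stands for some fixed power of $L$. The wave functions vanish for $\kappa^2>s_0$, and $z\ge x_F$ in the real terms. All momenta below therefore lie in a fixed compact set, on which $s_a$, $1/s_a$, $\omega_{ba}$ and their gradients are bounded.

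\paragraph{An exact decomposition.} Define
\[
\cS[\,\cdot\,]=S_\perp\sum_a\int_{x_F}^1\frac{d\zeta}{\zeta^2}\,[\,\cdot\,],\qquad h_a(q)=s_a(q)\,e^{-\Gamma_a(q,x;\lambda)},\qquad B(\lambda)=\cS\big[F_aD_ah_a(k)\big],
\]
with $F$ and $D$ taken at the scale $\lambda$. The first term of~(\ref{main}) is $B(\mu_0)$.

In the two diagonal terms we use~(\ref{marg}). In $\Psi_\inn^2$ we put $l=k-\kappa$. In $\Psi_\out^2$ we rename $z\zeta$ as $\zeta$, after which the parent has momentum fraction $x$ and $q=k-\kappa/z$. This gives
\begin{equation}\label{dec0}
\sigma=B(\mu_0)+\int_{\mu_0^2}^\infty\frac{d\lambda^2}{\lambda^2}\,E(\lambda)-I,
\end{equation}
where $I$ is the integral of $2\Psi_\inn\cdot\Psi_\out$ in~(\ref{main}), and
\begin{multline}\label{E}
E(\lambda)=\frac{\as(\lambda)}{2\pi}\,\cS\Big[D_a\sum_b\int_x^1dz\,P_{ab}\,\chi_\inn^2\,F_b(x/z)\,\langle h_a(k-\kappa)\rangle_\kappa\\
+F_a\sum_b\int_\zeta^1\frac{dz}{z}\,P_{ba}\,\chi_\out^2\,D_b(\zeta/z)\,\langle h_a(k-\kappa/z)\rangle_\kappa\Big].
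\end{multline}
The average is over the circle $|\kappa|=\lambda$, and
\[
\chi_\inn=\chi\Big(\frac{\delta}{1-z}\Big),\qquad\chi_\out=\chi\Big(\frac{\delta}{z(1-z)}\Big),\qquad\delta=\frac{\lambda^2}{xs_0}.
\]
Introducing $\rho=E-\partial B/\partial\ln\lambda^2$, we obtain
\begin{equation}\label{dec}
\sigma=B(\mu)+\int_{\mu_0^2}^{\mu^2}\frac{d\lambda^2}{\lambda^2}\,\rho+\int_{\mu^2}^\infty\frac{d\lambda^2}{\lambda^2}\,E-I .
\end{equation}
The derivative of $B$ follows from~(\ref{U}) and~(\ref{dglap}), and yields
\begin{equation}\label{rho}
\rho=\frac{\as(\lambda)}{2\pi}\,\cS\big[(D_aR^F_a+F_aR^D_a)\,h_a(k)\big]+E_{\rm rec}-\cS\Big[F_aD_a\,e^{-\Gamma_a}\frac{\partial X_a}{\partial\ln\lambda^2}\Big].
\end{equation}
Here $E_{\rm rec}$ is~(\ref{E}) with $h_a(k)$ subtracted from both angular averages. The functions $R$ measure the effect of the Ioffe time cut on the DGLAP kernels:
\begin{align*}
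R^D_a&=-\sum_b\int_0^1dz\,(1-\chi_\out^2)\,P_{ba}\big[z^{-1}D_b(\zeta/z)-zD_a(\zeta)\big],\\
R^F_a&=-\sum_b\int_0^1dz\,\Big\{(1-\chi_\inn^2)\big[P_{ab}F_b(x/z)-zP_{ba}F_a(x)\big]-(\chi_\inn^2-\chi_\out^2)\,zP_{ba}F_a(x)\Big\}.
\end{align*}

The same steps apply to~(\ref{oneloop}), where the terms $KF$ and $KD$ now come from the collinear subtraction. Let a bar mean that $\as$, $F$ and $D$ are frozen at $\mu$ and that $e^{-\Gamma}$ is replaced by $1$. Then
\begin{equation}\label{decbar}
\sigma_{\rm NLO}(\mu)=\cS\big[\bar F_a\bar D_as_a(k)\big(1-\bar\Gamma_a(k,x;\mu)\big)\big]+\lim_{\mu_0\to0}\Big[\int_{\mu_0^2}^{\mu^2}\frac{d\lambda^2}{\lambda^2}\,\bar\rho+\int_{\mu^2}^\infty\frac{d\lambda^2}{\lambda^2}\,\bar E-\bar I\Big].
\end{equation}

\paragraph{Estimates.} We need four bounds.

(a) \emph{Coupling.} Equation~(\ref{coupling}) gives $|1/\as(\lambda)-1/\alpha|\le\beta L$. Therefore
\[
\as(\lambda)\lesssim\alpha L,\qquad|\as(\lambda)-\alpha|\lesssim\alpha^2L^2,\qquad\big|\sqrt{\as(\lambda)}-\sqrt\alpha\big|\lesssim\alpha^{3/2}L^2 .
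\]

(b) \emph{Evolution.} Let $\|\cdot\|_H$ be the H\"older norm of exponent $1/2$ on $[x_F,\infty)$. The operator $K$ is bounded from Lipschitz to H\"older functions. Indeed, when $x$ is shifted by a small amount $\tau$, its singular part changes by at most a constant times $\int_0^1 dz\,\min(1-z,\tau)/(1-z)\lesssim\tau^{1/2}$. Integrating the DGLAP equations and using (a),
\[
\|F(\lambda)-\bar F\|_H+\|D(\lambda)-\bar D\|_H\lesssim\alpha L^2 .
\]

(c) \emph{Ioffe time cut.} The integrands of~(\ref{dglap}) are bounded by a constant times $(1-z)^{-1/2}$ times the H\"older norm. The factors $1-\chi^2$ restrict $z$ to within ${\cal O}(\delta)$ of the endpoints, so these terms of $R$ are ${\cal O}(\delta^{1/2})$.

For the last term of $R^F$, first let $\chi=\theta(1-t)$. The integration region is $z(1-z)<\delta<1-z$. It lies in the union of $z<\min(2\delta,1/2)$ and $\delta<1-z<\delta(1+4\delta)$. Since $zP_{ba}\lesssim1/(1-z)$, this term is again ${\cal O}(\delta^{1/2})$. A general $\chi^2$ is an average of steps $\theta(t_0-t)$ with $1/2\le t_0\le1$, so the same bound holds. As $\delta^{1/2}\lesssim\lambda/\mu$,
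\[
|R^F|\lesssim\frac\lambda\mu\,\|F\|_H,\qquad|R^D|\lesssim\frac\lambda\mu\,\|D\|_H .
\]
These bounds also apply to $F-\bar F$ and $D-\bar D$, because $R$ is linear.

(d) \emph{Sudakov exponent.} The Ioffe time cut gives $\int dz\,P_{ba}\chi\lesssim L(|\kappa|)$, so $0\le U_a\lesssim\alpha L^3$. In~(\ref{X}) the singularities $L^n(|m|)/|m|$ and $L^n(|m'|)/|m'|$ are integrable in two dimensions, and $q$ enters only through $\omega_{ba}$. Hence $|X_a|+|\nabla_qX_a|\lesssim\alpha$, uniformly in $\lambda$. Since $U_a$ is non-negative and independent of $q$, it follows that
\[
e^{-\Gamma_a}\lesssim1,\qquad|e^{-\Gamma_a}-1|+|h_a-s_a|+|\nabla_q(h_a-s_a)|\lesssim\alpha L^3 .
\]
Differentiating~(\ref{X}) with respect to $\ln\lambda^2$ puts $m$ or $m'$ on the circle of radius $\lambda$. The measure then supplies $\lambda^2$ and the wave function $1/\lambda$. With (a), this gives
\[
\Big|\frac{\partial\bar X_a}{\partial\ln\lambda^2}\Big|\lesssim\alpha\,\frac\lambda\mu,\qquad\Big|\frac{\partial(X_a-\bar X_a)}{\partial\ln\lambda^2}\Big|\lesssim\alpha^2\,\frac\lambda\mu\,L^n .
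\]

\paragraph{Comparison.} We compare~(\ref{dec}) with~(\ref{decbar}) term by term, first keeping the same $\mu_0$ in both.

For $\mu^2\le\lambda^2\le s_0$ we have $L\lesssim1$, $|\Gamma|\lesssim\alpha$ and $|\Gamma-\bar\Gamma|\lesssim\alpha^2$. The first terms therefore differ by ${\cal O}(\alpha^2)$, and so do the integrals of $E$ and $\bar E$.

Each term of~(\ref{rho}) carries a factor $\lambda/\mu$. For the first this is (c), for the second it is the mean value theorem applied to $h_a$, and for the third it is (d). Each term is also linear in each of its ingredients $\as$, $F$, $D$, $h$, $e^{-\Gamma}$ and $\partial X/\partial\ln\lambda^2$. Replacing these by their barred versions one at a time costs a factor $\alpha L^n$, by (a), (b) and (d). Thus
\begin{equation}\label{rhobound}
|\bar\rho|\lesssim\alpha\,\frac\lambda\mu\,L,\qquad|\rho-\bar\rho|\lesssim\alpha^2\,\frac\lambda\mu\,L^n .
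\end{equation}
The integral of $\rho-\bar\rho$ is then ${\cal O}(\alpha^2)$, uniformly in $\mu_0$.

In $I$ we use the variables $\kappa=k-l$ and $\kappa'=k-zq$, with Jacobian $z^{-2}\le x_F^{-2}$. The factor $\sqrt{{\cal L}(|\kappa|){\cal L}(|\kappa'|)}$ lies between ${\cal L}(|\kappa|)$ and ${\cal L}(|\kappa'|)$. Its distance from ${\cal L}(\mu)$ is therefore bounded by (b), even near zeros of ${\cal L}$. Together with (a) and (d),
\[
|I-\bar I|\lesssim\alpha^2\Big[\int_{\kappa^2<s_0}d^2\kappa\,\frac{L^n(|\kappa|)}{|\kappa|}\Big]^2\lesssim\alpha^2 .
\]

It remains to take the limit in~(\ref{decbar}). By~(\ref{rhobound}), the range $\lambda<\mu_0$ adds at most a constant times $\alpha(\mu_0/\mu)L(\mu_0)$. The region $\min(|\kappa|,|\kappa'|)<\mu_0$ adds ${\cal O}(\alpha\mu_0/\mu)$ to $\bar I$. This proves~(\ref{acc}).

\subsection{Proof of the large transverse momentum bounds}

Now let $\alpha=\as(|p|)$. After rescaling $q$ and $l$, the real term of $\sigma^\epsilon$ contains $\|\Psi_\inn(\epsilon l)-\Psi_\out(\epsilon q)\|_{ba}^2$, with the seminorm of the original target. At fixed $\mu_0$ the splitting functions are bounded on the integration region, and the bounds below are uniform in $\zeta$ and $z$. We may therefore take limits under these two integrals.

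We first bound the exponent $\Gamma^\epsilon$ of the rescaled target. For a shift $\Delta$, the $m$ integral in~(\ref{Gamma}) is at most $4\int_m\psi_\lambda^2$. It is also at most $2|\Delta|\sup|\psi_\lambda|$ times the total variation of $\psi_\lambda$. With~(\ref{hyp}), these two facts give
\begin{equation}\label{Geps}
|\Gamma_a^\epsilon|\le4MU_a,\qquad|\Gamma^\epsilon_a(\epsilon q,y;\lambda)|\lesssim\alpha\,\epsilon\,n_a(q)\quad\text{for }\lambda\ge|p|/2,
\end{equation}
where $n_a(q)=\sum_b\int_l|\omega_{ba}|(|q|+|l|)/s_a(q)$. By the Cauchy--Schwarz inequality and~(\ref{hyp}), $n_a\in L^2(s_a)$.

We split the amplitudes into components parallel and perpendicular to $k$. By~(\ref{norm}), each component contributes a non-negative amount. The perpendicular one is
\[
\frac1\epsilon\,\Psi_\inn^\perp(\epsilon l)=-l_\perp\,\frac{|\phi(k-\epsilon l)|}{|k-\epsilon l|}\,e^{-\Gamma_b^\epsilon/2}.
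\]
By~(\ref{Geps}), it is bounded by a constant times $|l|$ at fixed $\mu_0$, and for almost every $z$ it tends to $-l_\perp|\phi(k)|/|k|$. It therefore converges in $L^2(s_b)$. In the same way, $\Psi^\perp_\out(\epsilon q)/\epsilon$ converges to $-zq_\perp|\phi(k)|/|k|$ in $L^2(s_a)$. By~(\ref{tri}) and isotropy,
\begin{equation}\label{perp}
\epsilon^{-2}\,\|\Psi_\inn^\perp-\Psi_\out^\perp\|^2_{ba}\ \to\ \frac{\phi(k)^2}{2k^2}\int_{q,l}\omega_{ba}\,(l-zq)^2=\frac{\phi(k)^2}{2k^2}\,C_{ba}(z)\,Q^2 .
\end{equation}
The last step uses the three relations~(\ref{marg}) and the identity
\[
(l-zq)^2=(1-z)\,l^2+z\,(q-l)^2-z(1-z)\,q^2 .
\]
Integrating~(\ref{perp}) over $\zeta$ and $z$ gives $J[\chi]$. All other contributions to $\sigma^\epsilon$ are non-negative, which proves~(\ref{lower}).

Under the additional assumptions, the first term of~(\ref{main}) is bounded by a constant times $\sum_b\sup_\zeta\epsilon^{-2}s_b(k/\epsilon)=o(\epsilon^2)$. In the real term we subtract the constant $\phi(k)$ from both amplitudes, and write
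\[
\frac{\Psi_\inn(\epsilon l)-\phi(k)}{\epsilon}=\frac{\phi(k-\epsilon l)-\phi(k)}{\epsilon}+\phi(k-\epsilon l)\,\frac{e^{-\Gamma^\epsilon_b/2}-1}{\epsilon}.
\]
For $\epsilon|l|>|p|/2$ this is bounded by a constant times $|l|$ at fixed $\mu_0$, so that region drops out of the $L^2(s_b)$ norm as $\epsilon\to0$. For $\epsilon|l|\le|p|/2$, the first term converges in $L^2(s_b)$ to $-(l\cdot\nabla)\phi(k)$. The second is ${\cal O}(\alpha^{3/2})\,n_b(l)$ by~(\ref{Geps}), with a constant independent of $\mu_0$. The same holds for $\Psi_\out$, with $zq$ and $n_a(q)$ in place of $l$ and $n_b(l)$. Hence, with $\Delta=l-zq$,
\[
\limsup_{\epsilon\to0}\Big|\epsilon^{-2}\|\Psi_\inn-\Psi_\out\|_{ba}^2-\int_{q,l}\omega_{ba}\big[(\Delta\cdot\nabla)\phi(k)\big]^2\Big|\lesssim\alpha^2 .
\]
Derivatives of $\sqrt{\as{\cal L}}$ are ${\cal O}(\alpha^{3/2})$. Up to such terms, the perpendicular and parallel components of $(\Delta\cdot\nabla)\phi$ are $\sqrt{\as{\cal L}}/k^2$ times $\chi\Delta_\perp$ and $(2t\chi'-\chi)\Delta_\parallel$, respectively. Averaging as in~(\ref{perp}) gives~(\ref{tail}).

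\section{Conclusions}

We have constructed a TMD resummed cross section for forward hadron production that is provably non-negative and NLO accurate. Positivity comes from resumming inside the amplitudes for emission before and after the target, so that their interference carries the geometric mean of the two weights. Compared with~\cite{AAKL1,AAKL2}, the large $N_c$ limit and the choice of a factorization scale are no longer needed, and the neglected terms are bounded. The bound also shows that, for a smooth target at fixed kinematics, this TMD resummation and the collinear NLO formula differ only at order $\as^2$, up to power corrections. These higher order terms are what enforces positivity.

The results have definite limits. As in~\cite{AAKL1}, the PDFs and FFs are defined in a cut-off scheme and evolve at one loop, and high energy logarithms are resummed only through the evolution of the target. The constant in~(\ref{acc}) is not claimed to be uniform in $p/Q_s$ or $s_0/p^2$. Statements (I) and (II) allow a $1/q^4$ tail in the dipole, while (III) does not. Finally, the target must be physical. Dipole parametrizations whose Fourier transform becomes negative~\cite{GP} do not arise from any ensemble of Wilson lines, and they fail already at leading order. We have not evaluated~(\ref{main}) numerically; Eqs.~(\ref{largeN}) and~(\ref{gauss}) reduce its input to the dipole alone for that purpose.

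\end{document}
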